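# The domain of attraction of the normal law for Euclidean minimal spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the length of the minimal spanning tree of a random sample in $\mathbb R^d$, or equivalently its total persistence in degree zero, has Gaussian fluctuations. For an arbitrary sampling distribution and any normalization of polynomial growth, a limit law is normal if and only if the largest observation is negligible. We also characterize this situation directly in terms of the distribution. For $d\ge3$, the Kesten–Lee central limit theorem extends to every distribution with a moment of order greater than $2d/(d-2)$, and this exponent is sharp. For homothetic densities we give a necessary and sufficient condition with no assumption on the normalization. In the plane, light tails satisfy it and regularly varying tails never do. The main tool is a localization bound that holds uniformly over Poisson intensities.

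## 1. Introduction

Limit theory for the shape of a sample with unbounded support has mostly treated a remote part of the sample at a bounded connection radius. Betti numbers outside a large ball were studied for spherically symmetric densities in [1, 16]. Thomas [20] replaced spherical symmetry by homothetic level sets and proved central limit theorems for local $U$-statistics on diverging halfspaces, for both light and heavy tails. A persistence barcode, however, uses every point and every radius, and it is not local. It is then unclear whether the bulk or the tail governs the fluctuations. We answer this question for the total length of the finite bars in degree zero, which is the length of the minimal spanning tree.

Let $d\ge2$, let $X,X_1,X_2,\dots$ be i.i.d. with law $P$ on $\mathbb R^d$, and let $L_n$ be the length of the minimal spanning tree of $\mathcal X_n=\{X_1,\dots,X_n\}$. We call $L_n$ *asymptotically normal* if $(L_n-a_n)/c_n\Rightarrow N(0,1)$ for some constants $a_n$ and $c_n>0$. When speaking of limit laws, we count point masses as normal.

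A function $b:[1,\infty)\to(0,\infty)$ has *polynomial growth* if, for some $C$ and $0<\tau\le\tau'$,
$$C^{-1}u^{\tau}\le b(un)/b(n)\le Cu^{\tau'},\qquad u,n\ge1. \tag{1.1}$$
This covers every regularly varying normalization of positive index. For real $n>0$ put
$$R(n):=\min\{r\ge1:n\,\mathbb P(|X|>r)\le 1/2\},\qquad \Phi(n):=R(n)^2+\sum_{Q:\ \ell(Q)\le R(n),\ P(Q)\ge1/n}\ell(Q)^2,$$
where $Q$ runs over half-open dyadic cubes and $\ell(Q)$ is the side length. Our main result makes no assumption on $P$.

**Theorem 1.1.** *Let $P$ be any probability measure on $\mathbb R^d$ and let $b$ have polynomial growth. The following are equivalent.*

1. *For some $(a_n)$, the sequence $(L_n-a_n)/b(n)$ is tight and all its limit laws are normal.*
2. *For some $(a_n)$, this sequence is tight, and $\max_{i\le n}|X_i|/b(n)\to0$ in probability.*
3. *$\Phi(n)=O(b(n)^2)$ and $R(n)=o(b(n))$.*

*If these hold and $\Phi(n)=\Theta(b(n)^2)$, then $L_n$ is asymptotically normal with $c_n=\Theta(b(n))$.*

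Thus, if $(L_n-a_n)/b(n)$ converges in law, the limit is normal exactly when the largest observation is negligible. This is the analogue of Lévy's criterion for sums of independent variables.

The next two theorems identify the variance. They involve constants $\alpha_d$ and $\sigma_d^2>\alpha_d^2$, defined at (2.5).

**Theorem 1.2.** *Let $d\ge3$ and suppose that $\int_0^\infty r\,\mathbb P(|X|>r)^{1-2/d}\,dr<\infty$. Let $f$ be the density of the absolutely continuous part of $P$, and let $a_n$ be a median of $L_n$. Then*
$$\frac{L_n-a_n}{n^{1/2-1/d}}\Rightarrow N\Big(0,\ \sigma_d^2\int f^{1-2/d}-\alpha_d^2\Big(\int f^{1-1/d}\Big)^2\Big).$$
*The variance is positive unless $P$ is singular.*

The hypothesis holds if $\mathbb E|X|^q<\infty$ for some $q>2d/(d-2)$. Conversely, by Theorem 1.1 the conclusion forces $\mathbb P(|X|>r)=o(r^{-2d/(d-2)})$.

As in [20], call $f(x)=g(\gamma(x))$ a *homothetic density* if $g:[0,\infty)\to[0,\infty)$ is nonincreasing and $\gamma$ is the gauge function of a bounded open convex set $D\ni0$. We require no smoothness of $g$ or $D$. For real $n\ge2$ define $t(n)$ and $I(n)$ by
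$$\mathbb P(\gamma(X)>t(n))=1/n,\qquad I(n):=\int_{t(n)D}f^{1-2/d}.$$

**Theorem 1.3.** *If $P$ has a homothetic density, then $L_n$ is asymptotically normal if and only if $I$ is slowly varying. In that case, with $a_n$ a median of $L_n$,*
$$\frac{L_n-a_n}{\sqrt{n^{1-2/d}I(n)}}\Rightarrow N\Big(0,\ \sigma_d^2-\alpha_d^2\,\frac{(\int f^{1-1/d})^2}{I(\infty)}\Big),$$
*where the last term is omitted if $I(\infty)=\infty$.*

**Corollary 1.4.** *If $g$ is positive and rapidly varying, then $L_n$ is asymptotically normal. If $g$ is regularly varying with index $-\alpha<-d$, then $L_n$ is asymptotically normal if and only if $d\ge3$ and $\alpha\ge d^2/(d-2)$. For a standard Gaussian sample in the plane, $(L_n-a_n)/\sqrt{2\pi\log n}\Rightarrow N(0,\sigma_2^2)$.*

This contrasts with the local statistics of [20], which have Gaussian regimes for every $\alpha>d$.

The central limit theorem for uniform points in a cube is due to Kesten and Lee [11] and, for planar Poisson points, to Alexander [3]. Lee [14] extended it to distributions satisfying regularity conditions, and rates for homogeneous Poisson input appear in [6, 12]. For general distributions the results I know are of other kinds: laws of large numbers [17, 19], the order of $L_n$ for fractal measures [18], and limit laws for the longest edge [9]. I am not aware of an earlier necessary and sufficient condition for normality.

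Chatterjee and Sen [6] reduced normal approximation for the tree to two-arm estimates in percolation. We follow that idea, but we have no translation invariance and no common length scale. We therefore measure a cluster by the intensity it touches, separately at each scale. The argument of Aizenman, Kesten and Newman [2, 7] then gives a bound that is independent of the intensity. Our results carry no rate of convergence and do not cover higher homological degrees.

Section 2 collects the geometric and probabilistic preliminaries. Section 3 contains the localization bound and the variance estimates. In Section 4 we prove a central limit theorem for triangular arrays and deduce Theorems 1.1 and 1.2. Section 5 treats homothetic densities.

## 2. Setup

Configurations are multisets, and $B(x,r)$ is a closed ball. The positive constants $c,C$ may change between lines. They depend only on $d$, except in Sections 2.3, 4.2 and 5, where they may also depend on $P$ and on the normalizing sequences.

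### 2.1. The class of functionals

The *$r$-clusters* of a configuration $\mathcal X$ are the components of the graph joining points at distance at most $r$. Let $\beta(\mathcal X,r)$ be their number, and let $L(\mathcal X)$ be the length of a minimal spanning tree. For $0<T<\infty$ define
$$F_T(\mathcal X):=\int_0^T\beta(\mathcal X,r)\,dr .$$
Kruskal's algorithm gives, for nonempty $\mathcal X$,
$$F_T(\mathcal X)=T+\sum_{e}(|e|\wedge T), \tag{2.1}$$
where $e$ runs over the edges of the tree. Hence $L=F_T-T$ when no edge is longer than $T$.

We use three standard facts. Minimal spanning trees on distinct points have bounded degree. Any $m$ points in a unit cube have $L\le Cm^{1-1/d}$. A tree of length $l$ meets at most $C(1+l)$ cubes of the unit grid.

Cover $\mathbb R^d$ by closed cones $\Gamma_1,\dots,\Gamma_\kappa$ such that unit vectors in the same cone are within distance $1/2$. Then
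$$|u-v|\le|v|-|u|/2\qquad\text{if }u,v\in\Gamma_i,\ |u|\le|v|. \tag{2.2}$$
Write $\nabla_xF(\mathcal X):=F(\mathcal X+x)-F(\mathcal X)$, $\delta_x:=\operatorname{dist}(x,\mathcal X)$ and $\Delta_x:=\delta_x\wedge T$. Let $k_x(r)$ be the number of $r$-clusters meeting $B(x,r)$. Let $y_i$ be a point of $\mathcal X\cap(x+\Gamma_i)$ nearest to $x$, and put $\ell_i:=|y_i-x|$, with $\ell_i=\infty$ if there is no such point.

**Lemma 2.1.** *We have $k_x(r)\le\kappa$, and $k_x(r)=1$ for $r\notin[0,\delta_x)\cup\bigcup_i[\ell_i,\ell_i+\delta_x)$. Consequently*
$$\nabla_xF_T=\int_0^T(1-k_x(r))\,dr,\qquad \int_0^T|1-k_x(r)|\,dr\le C\Delta_x,$$
*and $|\nabla_xL|\le C\delta_x$.*

*Proof.* By (2.2), every point of $\mathcal X$ in $(x+\Gamma_i)\cap B(x,r)$ is within $r$ of $y_i$. If $\ell_i+\delta_x\le r$, then $y_i$ is within $r$ of the nearest neighbor of $x$. Finally, adding $x$ replaces $k_x(r)$ clusters by one. ∎

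### 2.2. Poisson processes

Let $\eta$ be a Poisson process with finite intensity $\mu$. For $s\in[0,1]$, obtain $\eta^s$ by keeping each point of $\eta$ with probability $s$ and adding an independent Poisson process of intensity $(1-s)\mu$. The pair $(\eta,\eta^s)$ is exchangeable. Besides the Mecke formula, we use the Poincaré inequality and a covariance identity [13, Chapters 4, 18 and 20]. For square integrable $G,H$ with square integrable differences,
$$\operatorname{Var}H\le\int\mathbb E(\nabla_xH)^2\,\mu(dx), \tag{2.3}$$
$$\operatorname{Cov}(G,H)=\int_0^1\!\!\int\mathbb E[\nabla_xG(\eta)\nabla_xH(\eta^s)]\,\mu(dx)\,ds. \tag{2.4}$$

Define the lune $\Lambda(x,z):=\{w:|w-x|\vee|w-z|<|x-z|\}$ and the random set $V_x:=\{z:\eta(\Lambda(x,z))=0\}$. Note that $z\in V_x$ if and only if $x\in V_z$.

**Lemma 2.2.** *If $\mu$ is absolutely continuous, then $\int e^{-a\mu(\Lambda(x,z))}\mu(dz)\le\kappa/a$ for all $x$ and $a>0$. In particular $\mathbb E\mu(V_x)\le\kappa$, and for Borel $A$,*
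$$\int\mathbb E\big[\mu(A\cap V_z)^2\big]\,\mu(dz)\le4\kappa^2\mu(A).$$

*Proof.* The function $m_i(r):=\mu((x+\Gamma_i)\cap B(x,r))$ is continuous. By (2.2), $\mu(\Lambda(x,z))\ge m_i(|z-x|)$ for $z\in x+\Gamma_i$. So each cone contributes at most $\int e^{-am_i}dm_i\le1/a$. For the last claim use
$$\mathbb P(x,x'\in V_z)\le e^{-\mu(\Lambda(x,z))/2}e^{-\mu(\Lambda(x',z))/2},$$
and integrate over $x'$, then $z$, then $x\in A$. ∎

Let $\mathcal H$ be a Poisson process of unit intensity on $\mathbb R^d$. With $k_0$ computed in $\mathcal H$, put $\chi(\mathcal H):=\int_0^\infty(1-k_0(r))\,dr$, so that $|\chi|\le C\delta_0$. Define
$$\alpha_d:=\mathbb E\chi(\mathcal H),\qquad\sigma_d^2:=\int_0^1\mathbb E[\chi(\mathcal H)\chi(\mathcal H^s)]\,ds. \tag{2.5}$$
The following form of stabilization goes back to [11].

**Lemma 2.3.** *Suppose that on each fixed ball the finite configurations $\zeta_n$ agree with $\mathcal H$ with probability tending to one. If $T_n\to\infty$, then $\nabla_0F_{T_n}(\zeta_n)$ and $\nabla_0L(\zeta_n)$ converge in probability to $\chi(\mathcal H)$.*

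*Proof.* For fixed $r$, almost surely $\mathcal H$ has at most one unbounded $r$-cluster [15, Chapter 3]. Some ball therefore contains the $r$-neighborhoods of the bounded clusters meeting $B(0,r)$, together with paths joining all the other points of $\mathcal H\cap B(0,r)$. Any configuration agreeing with $\mathcal H$ on that ball has the same $k_0(r)$. Now integrate in $r$, using Fubini's theorem and Lemma 2.1 for domination. ∎

### 2.3. The class of homothetic densities

For a homothetic density put
$$\omega(x):=(nf(x))^{-1/d},\qquad\omega_*:=(ng(t(n)))^{-1/d}.$$
Thus $\omega(x)$ is the local spacing of the sample, and $\omega\le\omega_*<\infty$ on $t(n)D$.

**Lemma 2.4.** *For a Poisson process of intensity $nf$, or an i.i.d. sample of size at least $n/2$,*
$$\mathbb P(\delta_x>r)\le e^{-c(r/\omega(x))^d}+e^{-cn}. \tag{2.6}$$
*Moreover, for $n\ge4$,*
$$c\,\big(t(n)^d-t(n/2)^d\big)^{2/d}\le\omega_*^2\le2n^{1-2/d}\big(I(2n)-I(n)\big). \tag{2.7}$$

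*Proof.* Let $t:=\gamma(x)\vee t(2)$ and $u:=r/\operatorname{diam}(tD)$. If $u\le1$, the set $x+u(tD-x)$ lies in $B(x,r)\cap t\bar D$ and has volume $cr^d$. On this set $f\ge g(t)\ge cf(x)$. If $u>1$, then $B(x,r)\supset t(2)D$, which has probability $1/2$. This proves (2.6).

The shell $\{t(n/2)<\gamma\le t(n)\}$ has mass $1/n$ and density at least $g(t(n))$. The shell $\{t(n)<\gamma\le t(2n)\}$ has mass $1/(2n)$ and density at most $g(t(n))$. These facts give the two halves of (2.7). ∎

## 3. Moment bounds

### 3.1. Localization

Throughout this subsection $\mu$ is finite and absolutely continuous. No constant depends on its density.

Fix $r>0$, $\varepsilon\in(0,1)$ and a Borel set $A$. For an $r$-cluster $\mathcal C$ of $\eta$, let $\mathcal C^+$ be its closed $r$-neighborhood, and write $\mathcal C\sim x$ if $x\in\mathcal C^+$. Define
$$v(\mathcal C):=\mu(A\cap\mathcal C^+),\qquad\theta(\mathcal C):=e^{-\varepsilon v(\mathcal C)},\qquad\tilde k_x:=\sum_{\mathcal C\sim x}\theta(\mathcal C)+1-\prod_{\mathcal C\sim x}\theta(\mathcal C).$$
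Then $0\le\tilde k_x\le k_x$. In effect, $\tilde k_x$ counts all clusters with large $v$ as a single cluster. Part (a) below adapts the argument of [2, 7], with ghost-field weights of the kind used in [10].

**Lemma 3.1.** *For every $z\in\mathbb R^d$,*
$$\text{(a)}\quad\mathbb E\int_A(k_x-\tilde k_x)\,\mu(dx)\le C\sqrt\varepsilon\,\mu(A),$$
$$\text{(b)}\quad\int_A|\nabla_z\tilde k_x|\,\mu(dx)\le C\mu(A\cap V_z)+C\varepsilon^{-1}\mathbf 1\{k_z\ge2\}.$$

*Proof.* Let $\mathcal C_z$ be the cluster of $z$ in $\eta+z$. If $x\in B(z,r)\setminus V_z$, some point of $\eta$ is within $r$ of both $x$ and $z$. Hence
$$\mathcal C_z^+\subset V_z\cup\bigcup_{\mathcal C\sim z}\mathcal C^+. \tag{3.1}$$

(a) Let $m(\mathcal C)$ be the number of points of $\mathcal C$ in $A$. By the Mecke formula and (3.1),
$$\mathbb E\sum_{\mathcal C}(1-\theta)m=\mathbb E\int_A(1-\theta(\mathcal C_x))\,\mu(dx)\le\mathbb E\int_A\Big(1-\prod_{\mathcal C\sim x}\theta+\varepsilon\mu(V_x)\Big)\mu(dx).$$
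Also $\sum_{\mathcal C}(1-\theta)v=\int_A\sum_{\mathcal C\sim x}(1-\theta)\,\mu(dx)$. Subtracting and using Lemma 2.2, the left side of (a) is at most $\kappa\varepsilon\mu(A)$ plus
$$\mathbb E\sum_{\mathcal C}(1-\theta)(v-m)\le\int_A\mathbb E\sum_{\mathcal C\sim x,\ v>0}(v^{-1}\wedge\varepsilon)(v-m)_+\,\mu(dx). \tag{3.2}$$

Now multiply the intensity on $A$ by $e^{-\lambda}$, where $\lambda>0$. By the multivariate Mecke formula, the mean of $k_x$ under the new intensity equals $\mathbb E\sum_{\mathcal C\sim x}\exp\{-\lambda m+(1-e^{-\lambda})v\}$. Since $k_x\le\kappa$ for every configuration,
$$\mathbb E\sum_{\mathcal C\sim x}\exp\{\lambda(v-m)-\lambda^2v/2\}\le\kappa .$$
Taking $\lambda=2^{-i}$ for $i\in\mathbb Z$ gives
$$\mathbb E\sum_{\mathcal C\sim x}(v-m)_+\mathbf 1\{4^{i-1}<v\le4^i\}\le2\kappa\,2^i.$$
As $\sum_i2^i(4^{1-i}\wedge\varepsilon)\le C\sqrt\varepsilon$, part (a) follows from (3.2).

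(b) The points $x\in V_z$ contribute at most $\kappa\mu(A\cap V_z)$. For $x\notin V_z$, (3.1) shows that $\tilde k_x$ can change only if some cluster of $\eta$ touches both $x$ and $z$. The function $\sum\theta_i+1-\prod\theta_i$ is $1$-Lipschitz in each $\theta_i\in[0,1]$.

If exactly one cluster $\mathcal C$ touches $z$, its weight changes by at most $\varepsilon\theta(\mathcal C)\mu(A\cap V_z)$. Integrating over $A\cap\mathcal C^+$ gives at most $\varepsilon ve^{-\varepsilon v}\mu(A\cap V_z)\le\mu(A\cap V_z)$.

Suppose that $k_z\ge2$. Setting to zero the weights of the clusters touching both $x$ and $z$ before the insertion gives the same value as setting $\theta(\mathcal C_z)$ to zero after it. Since $\theta(\mathcal C_z)\le\theta(\mathcal C)$ for $\mathcal C\sim z$, we obtain $|\nabla_z\tilde k_x|\le2\sum_{\mathcal C\sim x,\,\mathcal C\sim z}\theta(\mathcal C)$. The integral of this is at most $2\sum_{\mathcal C\sim z}ve^{-\varepsilon v}\le2\kappa/\varepsilon$. ∎

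We next combine all radii and all scales. Put
$$S:=\int\mathbb E\Delta_x^2\,\mu(dx),\qquad\rho_M(x):=T\wedge\inf\{r:\mu(B(x,r))\ge M\},\quad M>0.$$
Then $\rho_M>0$, and the void probabilities give
$$\mathbb P(\Delta_x>\rho_M(x))\le e^{-M},\qquad\rho_M(x)^2\le e^M\,\mathbb E\Delta_x^2. \tag{3.3}$$
For fixed $M$, write $\rho=\rho_M$ and
$$U_x:=\mathbf 1\{\Delta_x\le\rho(x)\}\nabla_xF_T,\qquad A_j:=\{x:2^{j-1}<\rho(x)\le2^j\},\quad j\in\mathbb Z.$$

**Proposition 3.2.** *For $M\ge1$ and $\varepsilon_0\in(0,1)$ there are functionals $G_x$ and a constant $C^*$, depending only on $d,M,\varepsilon_0$, such that $|G_x|\le C^*\rho(x)$,*
$$\int\mathbb E(U_x-G_x)^2\,\mu(dx)\le\varepsilon_0S, \tag{3.4}$$
*and, for every $j$,*
$$\int\mathbb E\Big(\int_{A_j}|\nabla_zG_x|\,\mu(dx)\Big)^2\mu(dz)\le C^*S. \tag{3.5}$$

*Proof.* We first confine the relevant radii to a short deterministic set. Let $K\ge3$ and $a:=K\rho(x)$. Among the points $y\in x+\Gamma_i$ with $|y-x|\ge3a$ and $\mu(B(y,a))\ge\log K$, let $y_i^*$ be one nearest to $x$. Put $\ell_i^*:=|y_i^*-x|$, with $\ell_i^*=\infty$ if there is no such point. Define
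$$J(x):=[0,T]\cap\Big([0,5a]\cup\bigcup_i[\ell_i^*,\ell_i^*+5a]\Big),\qquad U_x':=\mathbf 1\{\Delta_x\le\rho(x)\}\int_{J(x)}(1-k_x(r))\,dr.$$
The set $J(x)$ has length at most $CK\rho(x)$, and $|U_x-U'_x|\le C\rho(x)$ by Lemma 2.1.

Suppose that $U_x\ne U_x'$. Then $\delta_x\le a$, and $k_x(r)\ge2$ for some $r\in(5a,T]\setminus J(x)$. Let $y$ be the point of $\eta$ closest to $x$ among those outside the $r$-cluster of the nearest neighbor of $x$. Then $r-a<|y-x|\le r$, and $\Lambda(x,y)$ contains no point of $\eta$. Say $y\in x+\Gamma_i$. There are two cases.

- If $\mu(B(y,a))\ge\log K$, then $\ell_i^*\le r$, and so $|y-x|>\ell_i^*+4a$. By (2.2), $B(y_i^*,a)\subset\Lambda(x,y)$. The probability that one of the balls $B(y_i^*,a)$ is empty is at most $\kappa/K$.
- Otherwise $\rho_{\log K}(y)\ge K\rho(x)$.

By the Mecke formula, Lemma 2.2 and (3.3),
$$\int\mathbb E(U_x-U_x')^2\,d\mu\le\frac CK\int\rho^2\,d\mu+\frac C{K^2}\iint\rho_{\log K}(y)^2e^{-\mu(\Lambda(x,y))}\mu(dx)\mu(dy)\le\frac{Ce^MS}K .$$

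For $x\in A_j$, let $\tilde k_x(r)$ be formed with the set $A_{j,r}:=\{x'\in A_j:r\in J(x')\}$, and put
$$G_x:=\mathbf 1\{\Delta_x\le\rho(x)\}\int_{J(x)}(1-\tilde k_x(r))\,dr .$$
Then $|G_x|\le CK\rho(x)$. Lemma 3.1(a) gives
$$\int\mathbb E(U_x'-G_x)^2\,d\mu\le\sum_jCK2^j\int_0^T\sqrt\varepsilon\,\mu(A_{j,r})\,dr\le CK^2\sqrt\varepsilon\int\rho^2\,d\mu\le CK^2e^M\sqrt\varepsilon\,S.$$
Choosing $K$ large and then $\varepsilon$ small proves (3.4).

Inserting $z$ changes the indicator in $G_x$ only if $z$ becomes the nearest neighbor of $x$, and then $x\in V_z$. Integrating Lemma 3.1(b) over $r$ and using Lemma 2.1, we get
$$\int_{A_j}|\nabla_zG_x|\,\mu(dx)\le CK2^j\mu(A_j\cap V_z)+C\varepsilon^{-1}\Delta_z .$$
Now (3.5) follows from Lemma 2.2 and the bound $4^j\mu(A_j)\le4e^MS$. ∎

### 3.2. The order of the variance

Here $\mu=nP$ with $P$ arbitrary, $R=R(n)$, and $N$ is the number of points of $\eta$. Call a dyadic cube *heavy* if $\mu(Q)\ge1$, and *light* otherwise. Every heavy cube meets $B(0,R)$, so there are at most $C$ heavy cubes of each side length exceeding $R$.

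**Lemma 3.3.** *If $T\ge R$, then $S\le C(\Phi(n)+T^2)$.*

*Proof.* Any dyadic cube containing $x$ with diameter less than $\Delta_x$ is empty. Hence
$$S\le C\sum_{\ell(Q)\le T}\ell(Q)^2\mu(Q)e^{-\mu(Q)}.$$
Heavy cubes contribute at most $C(\Phi(n)+T^2)$. Each light cube lies in a maximal light cube $Q'$ of side at most $T$, and the cubes inside $Q'$ contribute at most $C\ell(Q')^2\mu(Q')$. If $Q'$ is not of the largest permitted size, charge this to its heavy parent. The light cubes of the largest size have total mass at most $C$, because at most $C$ of them meet $B(0,R)$. ∎

The lower bound uses local modifications, in the manner of [4]. The main task is to find enough places at which to make them.

**Proposition 3.4.** *There is $C_1=C_1(d)$, and for each $K\ge1$ there is $c_K=c_K(d)>0$, such that for $T\ge\sqrt d\,R$ and all real $a$,*
$$\operatorname{Var}(F_T(\eta)-aN)\ge c_K\big(\Phi(n)-C_1R^2-C_1\Phi(n/K)\big).$$

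*Proof.* Let $Q$ be a cube with center $z$, side $\ell$ and diameter $h\le T$, and put $B_Q:=B(z,2h)$. We claim that if $\mathcal X$ misses $B_Q$ and $\xi\subset Q$ is nonempty, then
$$|F_T(\mathcal X+\xi)-F_T(\mathcal X+z)-L(\xi)|\le C\ell. \tag{3.6}$$
The radii $r\le h$ contribute exactly $L(\xi)$ to the difference of the first two terms. For $r>h$ the set $\xi$ is connected. Define $y_i,\ell_i$ at $z$ as in Lemma 2.1. Since $\ell_i>2h$, (2.2) shows that every point of $\mathcal X\cap B(z,r+h)$ is within $r$ of some $y_i$ with $\ell_i\le r+h$. So $\xi$ and $z$ each touch at most $\kappa$ clusters of $\mathcal X$, and they touch the same ones unless $|r-\ell_i|\le h$ for some $i$. This proves (3.6).

Divide $Q$ into subcubes of side $2^{-k}\ell$, and let $m:=4^k/2$. If $\xi$ has $m$ points in distinct subcubes, then $L(\xi)\ge(cm-1)2^{-k}\ell$. If $\xi'$ has $m$ points in one subcube, then $L(\xi')\le Cm^{1-1/d}2^{-k}\ell$. By (3.6) we may fix $k=k(d)$ so that always
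$$F_T(\mathcal X+\xi)-F_T(\mathcal X+\xi')\ge\ell. \tag{3.7}$$

Call a dyadic cube of side at most $R$ *branching* if at least $m$ of these subcubes are heavy. In the sum defining $\Phi(n)$, cubes of side greater than $2^{-k}R$ contribute at most $CR^2$. Group the others by their ancestor $Q$ that is $k$ generations up. A group contributes at most $\ell(Q)^2/2$ if $Q$ is not branching, and at most $C\ell(Q)^2$ if it is. The sum is finite, since there are at most $n$ heavy cubes of each size. Therefore
$$\Phi(n)\le CR^2+C\sum_{Q\text{ branching}}\ell(Q)^2 .$$

The concentric ball $3B_Q$ is covered by $C_2$ dyadic cubes of side $\ell(Q)$. Call a branching cube *good* if $\mu(3B_Q)\le C_2K$. A branching cube that is not good lies near a cube of the same size with $P$-mass at least $K/n$. Such branching cubes contribute at most $C(\Phi(n/K)+R^2)$. Hence
$$\Phi(n)\le C_1\Big(R^2+\Phi(n/K)+\sum_{Q\text{ good}}\ell(Q)^2\Big).$$

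Go through the good cubes in decreasing order of size, keeping $Q$ if $B_Q$ misses the balls already kept. Each discarded cube lies in $3B_Q$ for a kept cube $Q$ that is at least as large. That ball contains at most $C_2K$ heavy cubes of each size. So the kept cubes carry a fraction at least $c/K$ of the last sum.

For a kept cube, $\eta\cap B_Q$ has each of the two forms $\xi,\xi'$ in (3.7) with probability at least $e^{-C_2K}/m!$. Both forms have $m$ points. Thus $\mathbb E[F_T-aN\mid\eta\cap B_Q]$ has variance at least $c_K\ell(Q)^2$. These conditional expectations are projections onto independent $\sigma$-fields, so their variances sum to at most $\operatorname{Var}(F_T-aN)$. ∎

## 4. Central limit theorems

### 4.1. Triangular arrays

In the next theorem the sampling law may change with $n$. It may, for example, be a fixed law conditioned on a diverging halfspace.

**Theorem 4.1.** *Let $P_n$ be arbitrary probability measures on $\mathbb R^d$. Let $\mathcal X_n$ consist of $n$ independent points with law $P_n$, and let $\eta$ have intensity $\mu=nP_n$. Suppose that*
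$$T_n=o(b_n),\qquad S_n:=\int\mathbb E(\delta_x\wedge T_n)^2\,\mu(dx)=O(b_n^2).$$
*Write $F=F_{T_n}$, $\bar\alpha_n:=\int\mathbb E\nabla_xF\,dP_n$ and*
$$\bar\sigma_n^2:=\operatorname{Var}F(\eta),\qquad s_n^2:=\operatorname{Var}(F(\eta)-\bar\alpha_nN)=\bar\sigma_n^2-n\bar\alpha_n^2 .$$
*Then $\bar\sigma_n=O(b_n)$. Along any subsequence on which $\bar\sigma_n/b_n\to\sigma$ and $s_n/b_n\to\sigma'$,*
$$\frac{F(\eta)-\mathbb EF(\eta)}{b_n}\Rightarrow N(0,\sigma^2),\qquad\frac{F(\mathcal X_n)-\mathbb EF(\eta)}{b_n}\Rightarrow N(0,\sigma'^2).$$

*Proof.* The bound on $\bar\sigma_n$ and the formula for $s_n$ follow from (2.3) and (2.4). Rescale so that $b_n=1$. Moving every point by at most $u$ changes $F(\eta)$ by at most $2uN$, and changes distances by at most $2u$. After convolving $P_n$ with the uniform law on a sufficiently small ball, we may therefore assume that $P_n$ is absolutely continuous.

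*Step 1.* Let $\Theta_s:=\int\nabla_xF(\eta)\nabla_xF(\eta^s)\,\mu(dx)$. We show that
$$\int_0^1\mathbb E|\Theta_s-\mathbb E\Theta_s|\,ds\to0. \tag{4.1}$$
A superscript $s$ denotes evaluation at $\eta^s$. If $\Delta_x^s>\rho_{M/2}(x)$, then the points added in forming $\eta^s$ miss a fixed ball of $\mu$-mass $M/2$. The latter event is independent of $\eta$. Splitting according to whether $\Delta_x^s\le\rho_{M/2}(x)$, and using (3.3) and the Cauchy–Schwarz inequality,
$$\mathbb E\big[\Delta_x\Delta_x^s\mathbf 1\{\Delta_x>\rho_M(x)\}\big]\le\big(e^{-M/4}+e^{-(1-s)M/4}\big)\mathbb E\Delta_x^2 .$$
So replacing $\nabla_xF$ by $U_x$ in both factors changes (4.1) by at most $CS_n/M$. By (3.4), replacing $U_x$ by $G_x$ costs at most $C\sqrt{\varepsilon_0}\,S_n$ more.

The pair $(\eta,\eta^s)$ is built from three independent Poisson processes with intensities at most $\mu$. By (2.3), (3.5) and the bound on $G_x$, the standard deviation of $\int_{A_j}G_xG_x^s\,d\mu$ is at most $C'2^j\sqrt{S_n}$, where $C'=C'(d,M,\varepsilon_0)$. The set $A_j$ is empty unless $2^j<2T_n$, so these standard deviations sum to $o(1)$. Letting $M\to\infty$ and $\varepsilon_0\to0$ proves (4.1).

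*Step 2.* Let $Y:=\int\nabla_xF\,\mu(dx)$. We show that
$$\mathbb E|Y(\eta)-n\bar\alpha_n|=o(\sqrt n). \tag{4.2}$$
Replacing $\nabla_xF$ by $G_x$ costs at most $C\sqrt{nS_n}\,(e^{-M/2}+\sqrt{\varepsilon_0})$. The sets $A_j$ with $2^j<1/n$ contribute at most $C^*$ to $\int|G_x|\,d\mu$. There are $O(\log n)$ other nonempty $A_j$. For each of them $\int_{A_j}G_x\,d\mu$ has bounded variance, by (2.3) and (3.5). This gives (4.2).

*Step 3.* Let $H:=F-aN$ with $a=0$ or $a=\bar\alpha_n$. Since $\bar\alpha_n=O(n^{-1/2})$, (4.2) shows that (4.1) also holds with $H$ in place of $F$. Moreover $\sup_x|\nabla_xH|\le CT_n\to0$. Let $\varphi$ be the characteristic function of $W:=H-\mathbb EH$. By (2.4),
$$\varphi'(t)=i\int_0^1\!\!\int\mathbb E\big[e^{itW}(e^{it\nabla_xH}-1)\nabla_xH(\eta^s)\big]\,\mu(dx)\,ds=-t\operatorname{Var}(H)\varphi(t)+o(1),$$
uniformly for bounded $t$. Hence $\varphi(t)=e^{-t^2\operatorname{Var}(H)/2}+o(1)$. The case $a=0$ is the first assertion.

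*Step 4.* Let $\mathcal X_i$ denote the first $i$ points of an i.i.d. sequence with law $P_n$, and realize $\eta$ as $\mathcal X_N$ with $N$ independent of that sequence. With $a=\bar\alpha_n$, it remains to show that $H(\mathcal X_N)-H(\mathcal X_n)\to0$ in probability. Fix $u$, and note that $\mathbb P(N=i)\ge c_u/\sqrt n$ for $|i-n|\le u\sqrt n$.

The increment $H(\mathcal X_{i+1})-H(\mathcal X_i)$ is the sum of $Y(\mathcal X_i)/n-\bar\alpha_n$ and a martingale difference. Over this range of $i$, the expected absolute values of the first terms sum to at most
$$C_un^{-1/2}\,\mathbb E|Y(\eta)-n\bar\alpha_n|=o(1).$$
The variances of the martingale differences sum to at most $C_un^{-1/2}S_n=o(1)$. Apply Doob's inequality, and then let $u\to\infty$. ∎

### 4.2. Arbitrary distributions

Write $p(r):=\mathbb P(|X|>r)$. We first show that normal limits rule out large outliers.

**Lemma 4.2.** *Suppose that $b$ satisfies the lower bound in (1.1), that $A\ge1$, and that $(L_n-a_n)/b(An)$ is tight with only normal limit laws. If $P$ has unbounded support, then*
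$$h(r):=r/b(1/p(r))\to0,\qquad r\to\infty .$$

*Proof.* We have $h(r)\le Cr$. By (1.1), there is $C_3$ such that $p(r/8)>C_3p(r)$ implies $h(r/8)\ge2h(r)$. Suppose that $h(r)\ge c$ for arbitrarily large $r$. Starting from such an $r$, divide by $8$ until reaching $r'$ with $p(r'/8)\le C_3p(r')$. After $i$ divisions we have $2^ic\le Cr8^{-i}$. So the procedure stops, and $r'\ge cr^{1/4}$. We obtain a sequence $r\to\infty$ along which $h(r)\ge c$ and $p(r/8)\le C_3p(r)$.

Fix $u\in(0,1/A]$ and let $n:=\lfloor u/p(r)\rfloor$, so that $b(An)\le Cu^\tau r$. Let $E_0$ be the event that $\mathcal X_n\subset B(0,r/8)$. Let $E_1$ be the event that $n-1$ points lie in this ball and one lies outside $B(0,r)$. Eventually both events have probability at least $cu$.

Couple the two conditional laws so that they share $n-1$ points. The last point adds at most $r/4$ to the length under $E_0$. Under $E_1$ it is a leaf and adds at least $7r/8$. So one of the two coupled lengths is at distance at least $r/4$ from $a_n$, and
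$$\mathbb P\big(|L_n-a_n|\ge cu^{-\tau}b(An)\big)\ge cu,$$
with $c$ independent of $u$. The limit laws form a tight family of normal laws, so their means and variances are bounded. For small $u$ this is a contradiction. ∎

*Proof of Theorem 1.1.* By (1.1), $R(n)=o(b(n))$ implies $R(Kn)=o(b(n))$ for every $K$. It is therefore equivalent to $np(\varepsilon b(n))\to0$ for every $\varepsilon>0$, that is, to $\max_{i\le n}|X_i|=o_{\mathbb P}(b(n))$. When this holds, choose $T_n=o(b(n))$ with $T_n\ge\sqrt d\,R(n)$ and $np(T_n/2)\to0$. Then $L_n=F_{T_n}(\mathcal X_n)-T_n$ with probability tending to one.

(3)⇒(1). Apply Lemma 3.3 and Theorem 4.1.

(1)⇒(2). If $np(\varepsilon b(n))\ge c$ infinitely often, then $h(\varepsilon b(n))$ is bounded below along that sequence, by (1.1). This contradicts Lemma 4.2.

(2)⇒(3). Suppose that $\Phi(n)/b(n)^2$ is unbounded, and consider the integers $n$ at which it sets a new record. For $K\ge1$ and such $n\ge K$, (1.1) gives
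$$\Phi(n/K)\le\Phi(\lceil n/K\rceil)\le CK^{-2\tau}\Phi(n). \tag{4.3}$$
Fix $K$ large. Since $R(n)^2=o(\Phi(n))$ along the records, Proposition 3.4 gives $s_n^2\ge c\,\Phi(n)$ there. By Lemma 3.3, Theorem 4.1 applies with $b_n=b(n)\vee\sqrt{\Phi(n)}$. So along a subsequence $L_n$ has a nondegenerate normal limit on a scale much larger than $b(n)$. This contradicts tightness.

Finally, if $\Phi(n)=\Theta(b(n)^2)$, then (4.3) holds for all $n\ge K$. Hence $s_n=\Theta(b(n))$, and we may take $c_n=s_n$. ∎

**Example 4.3.** Let $P$ be Ahlfors regular of dimension $s>2$, meaning that $P(B(x,r))=\Theta(r^s)$ uniformly for $x$ in the support and $r\le1$. There are $O(\ell^{-s})$ cubes of side $\ell\le1$ meeting the support, each of mass $O(\ell^s)$. It follows that $\Phi(n)=\Theta(n^{1-2/s})$. So $L_n$ is asymptotically normal on the scale $n^{1/2-1/s}$. This includes fractal measures of the kind studied in [18], such as the natural measure on the Menger sponge.

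*Proof of Theorem 1.2.* The hypothesis gives $r^2p(r)^{1-2/d}\to0$. So there is $T_n\to\infty$ with $T_n=o(n^{1/2-1/d})$ and $np(T_n/2)\to0$. Take $X$ independent of $\eta$. We first show that $Z_n:=n^{2/d}\Delta_X^2$ is uniformly integrable.

For $x\in\eta$, let $w(x)$ be the distance to the nearest other point, truncated at $T_n$. Let $O_0:=B(0,1)$ and $O_k:=B(0,2^k)\setminus B(0,2^{k-1})$. Outside an event of probability $O(e^{-cn})$, a fixed ball contains two points of $\eta$, and then $w\le C2^k$ on $O_k$. The open balls of radius $w(x)/2$ about the points of $\eta$ are disjoint, so $\sum_{x\in\eta\cap O_k}w(x)^d\le C2^{kd}$. The Mecke formula and the inequalities of Hölder and Jensen give
$$\mathbb E[Z_n\mathbf 1\{Z_n>u^2\}]\le C\sum_k\min\big(4^kP(O_k)^{1-2/d},\ 2^{kd}u^{2-d}\big)+o(1).$$
By the hypothesis and dominated convergence, the series tends to zero as $u\to\infty$. This proves uniform integrability, and hence $S_n=O(n^{1-2/d})$.

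At almost every $x$ with $f(x)>0$, the intensity, centered at $x$ and magnified by $(nf(x))^{1/d}$, converges in total variation on balls to Lebesgue measure. By Lemma 2.3,
$$(nf(x))^{1/d}\big(\nabla_xF(\eta),\nabla_xF(\eta^s)\big)\Rightarrow\big(\chi(\mathcal H),\chi(\mathcal H^s)\big). \tag{4.4}$$
At almost every $x$ for the singular part, $P(B(x,r))/r^d\to\infty$ as $r\to0$, and so $n^{1/d}\Delta_x\to0$ in probability. Uniform integrability and (2.4) now give
$$n^{2/d-1}\bar\sigma_n^2\to\sigma_d^2\int f^{1-2/d},\qquad n^{1/d}\bar\alpha_n\to\alpha_d\int f^{1-1/d}.$$
Theorem 4.1 yields the limit, and the centering may be replaced by a median. Positivity follows from $(\int f^{1-1/d})^2\le\int f^{1-2/d}$ and Remark 5.1 below. ∎

**Remark 4.4.** The same proof applies to $L(\eta)$, with $\alpha_d$ replaced by zero. If $P(E_n)\to0$, then (2.3) and uniform integrability show that $F-\mathbb E[F\mid\eta\setminus E_n]$ has variance $o(n^{1-2/d})$. So the normalized tree length is asymptotically independent of the points in any finite union of diverging halfspaces, and in particular of the $U$-statistics of [20].

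## 5. Light and heavy tails

In this section $f$ is homothetic and $b(n)^2:=n^{1-2/d}I(n)$, with $b(n):=b(2)$ for $n<2$.

### 5.1. Sufficiency in Theorem 1.3

Suppose that $I$ is slowly varying. By (2.7), $\omega_*=o(b(n))$. We first check that the longest edge is $o_{\mathbb P}(b(n))$.

If $d\ge3$, then $b(n/2)\le2^{1/d-1/2}b(n)$. Summing the bounds $t(n)^d-t(n/2)^d=o(b(n)^d)$ from (2.7) gives $t(n)=o(b(n))$. Thus $t(Kn)=o(b(n))$ for every $K$, and the whole sample has diameter $o_{\mathbb P}(b(n))$.

If $d=2$, then $b(n)=|D|^{1/2}t(n)$ is slowly varying. For each $\varepsilon>0$ the sample therefore lies in $(1+\varepsilon)t(n)D$ with probability tending to one. By (2.6) it is also $o_{\mathbb P}(t(n))$-dense in $t(n)D$. The claim follows.

Choose $T_n=o(b(n))$ with $T_n/\omega_*\to\infty$ that exceeds the longest edge with probability tending to one. The complement of $t(n)D$ has intensity one and contributes at most $T_n^2$ to $S_n$. On $t(n)D$, (2.6) shows that $\Delta_x/\omega(x)$ has uniformly bounded fourth moments. Moreover
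$$\pi_n(dx):=b(n)^{-2}\omega(x)^2\,\mu(dx)=f(x)^{1-2/d}\,dx/I(n)$$
is a probability measure on $t(n)D$. Hence $S_n=O(b(n)^2)$, and Theorem 4.1 applies.

Given $K$ and $\varepsilon\in(0,1)$, call $x$ *rough* if $f$ varies by a factor greater than $1+\varepsilon$ on $B(x,K\omega(x))$. We claim that
$$\pi_n\{x:x\text{ is rough}\}\to0. \tag{5.1}$$

For $d=2$, $\pi_n$ is uniform and $\omega$ is a nondecreasing function of $\gamma$. Cut $[0,t(n)]$ into the intervals on which $(1+\varepsilon)^{-i-1}<\omega/\omega_*\le(1+\varepsilon)^{-i}$. Since $\gamma$ is Lipschitz, a rough $x$ has $\gamma(x)$ within $CK\omega_*(1+\varepsilon)^{-i}$ of an endpoint of its interval. The rough set thus has area at most $CK\varepsilon^{-1}\omega_*t(n)=o(t(n)^2)$.

For $d\ge3$, fix a small $u>0$. The set $\{\omega>u\gamma\}$ has $\pi_n$-measure at most $Cu^{2-d}t(n)^2/b(n)^2=o(1)$. For other $x$, the gauge stays within a factor $1\pm w$ of $\gamma(x)$ on $B(x,K\omega(x))$, where $w=CKu$. With $\bar g:=g^{1-2/d}$, a change of variables gives
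$$\int_{t(n)D}\big[\bar g((1-w)\gamma)-\bar g((1+w)\gamma)\big]\,dx\le\big[(1-w)^{-d}-(1+w)^{-d}\big]I(n).$$
Markov's inequality, followed by $u\to0$, proves (5.1).

Let $K\to\infty$ and $\varepsilon\to0$ slowly enough that (5.1) persists. Lemma 2.3 applies along any sequence of points that are not rough, after magnification by $1/\omega(x)$. With the fourth moment bound and (2.4), this gives $\bar\sigma_n^2/b(n)^2\to\sigma_d^2$.

It remains to treat $n\bar\alpha_n^2/b(n)^2=(\mathbb EW_n)^2/I(n)$, where $W_n:=n^{1/d}\nabla_XF$. As in (4.4), $W_n\Rightarrow f(X)^{-1/d}\chi(\mathcal H)$. Also $\mathbb EW_n^2=O(I(n))$. If $I$ is bounded, then $\mathbb EW_n\to\alpha_d\int f^{1-1/d}$. If $I(n)\to\infty$, then tightness and the bound
$$\mathbb E|W_n|\le u+(\mathbb EW_n^2)^{1/2}\,\mathbb P(|W_n|>u)^{1/2}$$
give $\mathbb EW_n=o(\sqrt{I(n)})$. This proves the stated limit. ∎

**Remark 5.1.** The uniform density on a centered unit cube is homothetic, and the limit just obtained has variance $\sigma_d^2-\alpha_d^2$. Kesten and Lee [11] proved that this limit is nondegenerate. Hence $\sigma_d^2>\alpha_d^2$. By the Cauchy–Schwarz inequality, the variance in Theorem 1.3 is always positive.

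### 5.2. Necessity for $d\ge3$

Suppose that $(L_n-a_n)/c_n\Rightarrow N(0,1)$. In any dimension, the Efron–Stein inequality, Lemma 2.1 and (2.6) give
$$\operatorname{Var}F_T(\mathcal X_n)\le C(b(n)^2+T^2). \tag{5.2}$$
Summing (2.7) as before gives $t(n)\le Cb(2n)$. With $T:=\operatorname{diam}(t(10n)D)$ we have $L_n=F_T(\mathcal X_n)-T$ with probability at least $9/10$. By (5.2), $L_n$ lies in an interval of length $Cb(20n)$ with probability at least $1/2$. Hence $c_n=O(b(20n))$.

So Lemma 4.2 applies with $A=20$. Take $r=ct(n)$ with $B(0,r)\subset t(n)D$. Then $p(r)\ge1/n$, and the lemma gives $t(n)=o(b(n))$. For bounded support this is trivial. By Hölder's inequality,
$$I(2n)-I(n)\le Ct(2n)^2n^{2/d-1}=o(I(2n)).$$
Since $I$ is monotone, it is slowly varying. ∎

### 5.3. Necessity in the plane

Here $b$ need not grow polynomially, so Lemma 4.2 is unavailable. We instead split off an independent summand that cannot be normal.

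Suppose that $(L_n-a_n)/c_n\Rightarrow N(0,1)$ but $t$ is not slowly varying. Then $t(n)\to\infty$, and $t(3n)\ge(1+c_0)t(n)$ along a sequence of integers, for some $c_0>0$. We work along this sequence and pass to subsequences freely.

*Step 1: reduction to a Poisson process.* The sample lies in $t(n)D$ with probability at least $1/4$, so (5.2) gives $c_n=O(t(n))$. The $O_{\mathbb P}(\sqrt n)$ points by which $\eta=\mathcal X_N$ and $\mathcal X_n$ differ lie in $t(n)D$ with probability tending to one. By Lemma 2.1 and (2.6),
$$L(\eta)-L_n=O_{\mathbb P}\Big(\int_{t(n)D}\sqrt f\Big)=o_{\mathbb P}(t(n)).$$
The last equality follows from the Cauchy–Schwarz inequality outside a large fixed ball.

Divide all lengths by $t(n)$, and adjoin the origin to $\eta$, which changes $L$ by $o_{\mathbb P}(1)$. We may now assume that $L(\eta)$, suitably centered, has a normal limit, possibly degenerate. We may also assume that $\mu\{\gamma>r\}$ converges in $[0,\infty]$ for each rational $r\ge0$. Let $r_0\in[0,1]$ be the supremum of those $r$ for which the limit is infinite. Let $\eta_0$ consist of the origin and the points in $r_0D$, and let $\eta'$ be the rest.

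*Step 2: an independent decomposition.* Suppose that $r_0>0$. For $r<r_0$, the intensity tends to infinity uniformly on $rD$, by monotonicity of $g$. So the proof of (5.1) applies on $rD$. The proof of (2.6), together with $\delta_x\le|x|$, bounds the fourth moment of $\delta_x(\eta_0)/\omega(x)$ uniformly on $r_0D$. Since $\mu(dx)=\omega(x)^{-2}dx$, Lemma 2.3 gives
$$\int_{r_0D}\mathbb E\big(\nabla_xL(\eta)-\nabla_xL(\eta_0)\big)^2\,\mu(dx)\to0 .$$
Apply (2.3) conditionally on $\eta'$. It shows that $L(\eta_0+\eta')-L(\eta_0)$ changes by $o_{\mathbb P}(1)$ when $\eta_0$ is replaced by an independent copy. We can therefore fix realizations $\zeta_n$ of that copy, $o(1)$-dense in $r_0D$, such that
$$L(\eta)=L(\eta_0)+B_n+o_{\mathbb P}(1),\qquad B_n:=L(\zeta_n+\eta')-L(\zeta_n).$$
If $r_0=0$, this holds trivially with $\zeta_n=\{0\}$.

The two summands are independent and their centered sum is tight, so each is tight after centering. By Cramér's decomposition theorem, along a subsequence $B_n-e_n\Rightarrow B$ for some constants $e_n$ and some normal $B$.

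*Step 3: $B$ is constant.* Fix $\varepsilon\in(0,1)$. Let $\eta_1$ be the part of $\eta'$ in the shell $\{r_0\le\gamma<r_0+\varepsilon\}$. Let $N_2$ be the number of points beyond the shell. It is Poisson with bounded mean. Put $B_n':=L(\zeta_n+\eta_1)-L(\zeta_n)$. If $N_2\ge1$, deleting the outer points from the tree leaves at most $CN_2$ pieces, all in $2D$. These can be rejoined at cost $C\sqrt{N_2}$, so
$$B_n\ge B_n'-C\sqrt{N_2}. \tag{5.3}$$

For a configuration $\xi$ in the shell and $x\in\xi$, let $w_\xi(x)$ be the total length of the edges at $x$ in the tree of $\zeta_n+\xi$. For large $n$ all edges are shorter than $C\varepsilon$. In a planar minimal spanning tree, the rhombi with angles $60^\circ$ and $120^\circ$ that have the edges as long diagonals do not overlap [8]. Comparing areas gives $\sum_{x\in\xi}w_\xi(x)^2\le C\varepsilon$. For $\xi'\subset\xi$ we also have
$$|L(\zeta_n+\xi)-L(\zeta_n+\xi')|\le\sum_{x\in\xi\setminus\xi'}w_\xi(x). \tag{5.4}$$
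Indeed, the edges at the removed points attach them to the remaining ones. Conversely, each tree formed by these edges can be replaced by a path through its remaining vertices of at most twice the length.

We use Marton's conditional transportation inequality [5, Chapter 8]. For a product measure $\nu$ and $\nu'\ll\nu$, there is a coupling $(Y,Y')$ of $\nu$ and $\nu'$ with
$$\sum_i\mathbb E\big[\mathbb P(Y_i\ne Y_i'\mid Y)^2+\mathbb P(Y_i\ne Y_i'\mid Y')^2\big]\le2\,\mathrm{KL}(\nu'\|\nu).$$
Suppose that $|\phi(y)-\phi(y')|\le\sum_i(w_i(y)+w_i(y'))\mathbf 1\{y_i\ne y'_i\}$ and $\sum_iw_i^2\le v$. The coupling gives $|\int\phi\,d\nu'-\int\phi\,d\nu|\le2\sqrt{v\,\mathrm{KL}(\nu'\|\nu)}$. By the variational formula for entropy, $\log\mathbb Ee^{\lambda(\phi-\mathbb E\phi)}\le v\lambda^2$ for all real $\lambda$.

Approximate $\eta_1$ by $m$ independent slots, each empty or holding one point, and give empty slots weight zero. By (5.4), the preceding bound applies with $v=C\varepsilon$. Letting $m\to\infty$ gives
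$$\mathbb P(|B_n'-\mathbb EB_n'|>y)\le2e^{-cy^2/\varepsilon}.$$
Since $B_n=B_n'$ with probability bounded below, $\mathbb EB_n'-e_n$ is bounded. Now (5.3) and the Poisson tail of $N_2$ give $\mathbb P(B<-y)\le C_\varepsilon e^{-cy^2/\varepsilon}$ for $y>0$, with $c$ independent of $\varepsilon$. A normal variable satisfying this for every $\varepsilon$ is constant.

*Step 4: $B$ is not constant.* The points outside $D$ have total intensity one and are independent of those inside. It suffices to find two events for the outside points, with probabilities bounded below, on which $L$ differs by at least $c$ for every inside configuration.

If $t(6n)/t(n)\to\infty$, compare having no outside point with having exactly one, at gauge greater than $t(6n)/t(n)$.

Otherwise we may assume that $t(6n)/t(n)$ is bounded. The shell between the levels $t(3n)$ and $t(6n)$ has intensity $1/6$. By monotonicity, the rescaled intensity is therefore bounded below on $(1+c_0)D$. Fix a square $Q$ with $B_Q\subset\{1<\gamma<1+c_0\}$, and take the events that the outside points form a configuration $\xi$, respectively $\xi'$, as in (3.7).

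Steps 3 and 4 contradict each other, which completes the proof of Theorem 1.3. ∎

*Proof of Corollary 1.4.* A rapidly varying $g$ decays faster than every power, so $I$ is bounded when $d\ge3$. The tail of $\gamma(X)$ is also rapidly varying, so $t$ is slowly varying, which settles $d=2$.

If $g$ is regularly varying with index $-\alpha$, then $t$ is regularly varying with index $1/(\alpha-d)$. By Karamata's theorem, $\int_0^tg(r)^{1-2/d}r^{d-1}dr$ is regularly varying in $t$ with index $(d-\alpha(1-2/d))_+$. This index vanishes exactly under the stated condition.

For the planar Gaussian law, $D$ is the unit disc and $t(n)^2=2\log n$. ∎
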